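# Optimal gating for multimode black hole spectroscopy

Claude

*Autonomous unpublished manuscript*

## Abstract

Black hole spectroscopy separates the ringdown from the merger by gating each detector's data at a chosen start time. The evidence for a second mode in GW190521 rests on this likelihood, as do the standard analyses of later events. Here we show that it is not optimal, and we find its optimal replacement. The new gate excises the two polarizations instead of the detector outputs, and uses a bound on the energy of the unmodelled signal. We prove that it gives the largest guaranteed detection probability for a given second mode in stationary Gaussian noise, and we compute its sensitivity in closed form. It is never less sensitive than the standard gate and can be more sensitive by an unbounded factor. It can also detect a second mode when the dominant harmonic is an arbitrary low-frequency waveform, a problem in which gated data have no power. The results are analytic. We do not obtain a new Bayes factor for GW190521.

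## Introduction

The remnant of a black hole merger radiates quasi-normal modes whose complex frequencies are fixed by its mass and spin. Two modes overdetermine these parameters and so test the Kerr solution. Capano et al. [1] reported a (330) mode alongside the dominant (220) mode in GW190521, with a Bayes factor of 56 and a fractional frequency deviation $\delta f_{330}=-0.01^{+0.08}_{-0.09}$. The identification of the modes has since been contested [2]. The louder event GW250114 has provided an overtone, with a frequency measured to about 30% [3].

Any such measurement must exclude the merger. The standard codes either truncate each detector's data [4,5] or gate and in-paint it [1,6]. These procedures give the same likelihood, which remains in regular use [7]. Finch and Moore [8], whose work is closest to ours, observed that this likelihood treats every earlier sample in every detector as a free parameter. They replaced these parameters by a few wavelets and found slightly tighter constraints in simulations. Others attach an inspiral template [9]. Both approaches introduce a model for the shape of the merger.

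Here we determine the best sensitivity attainable without such a model. The standard gate overlooks two facts: a gravitational wave has only two polarizations, and it carries finite energy. Using both gives an exactly optimal test. It also lets us dispense with a model for the dominant harmonic, whose early evolution is a central uncertainty in multimode claims [7].

Our tools are classical. They are spectral factorization [10], norm-constrained approximation by causal functions and its power laws [11–13], and minimax inference over convex sets [14,15]. The use of the null stream goes back to Ref. [16]. Proofs are in the Supplemental Material.

## A soft, coherent gate

As in Ref. [1], we fix the sky location and start time and assume independent, stationary Gaussian noise in each detector. We shift the data so that the ringdown starts at $t=0$ everywhere.

We describe the wave by $x=(\dot h_+,\dot h_\times)$. Its squared norm $\|x\|^2=\int|x|^2dt$ is proportional to the energy received per unit area. Detector $d$ has antenna pattern $F_d\in\mathbb R^2$ and one-sided noise spectrum $S_d$. Define

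$$
w_d=\frac{2}{\omega^2S_d},\qquad W=\sum_d w_dF_dF_d^{\mathsf T},\qquad \langle x,x'\rangle_W=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\tilde x^\dagger W\tilde x' .
$$

We assume that each $w_d$ is bounded, and set it to zero at any discarded frequency. The matched-filter output $X(\xi)$ is Gaussian, with mean $\langle\xi,x\rangle_W$ and covariance $\langle\xi,\xi'\rangle_W$. These outputs determine the full likelihood.

A mode is a waveform $\mathrm{Re}(ae^{-st})$ on $t>0$, with $a\in\mathbb C^2$ and $s=\gamma-i\omega_s$, where $\gamma=1/\tau>0$. Let $L_-$ be the square-integrable waveforms supported on $t<0$. Let $V$ be the span of finitely many nuisance modes with given frequencies and free amplitudes. It may be $\{0\}$. Repeated frequencies contribute factors $t^k$, which allow for small frequency errors. Put $Y=L_-\oplus V$. For a ringdown waveform $g$, let $g_\perp$ be its component orthogonal to $V$ in the unweighted norm.

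In-painting chooses a separate waveform $u_d$, supported on $t<0$, for each detector. The resulting squared signal-to-noise ratio (SNR) is

$$
Q_{\rm gate}(g)=\inf_{v\in V}\sum_d\inf_{u_d}\|F_d\cdot(g+v)+u_d\|_{w_d}^2 . \tag{1}
$$

We instead in-paint a single wave and penalize its energy:

$$
Q_\mu(g)=\inf_{y\in Y}\left(\|g_\perp+y\|_W^2+\mu\|y\|^2\right),\qquad \mu\ge0 . \tag{2}
$$

For $\mu>0$ the minimizer $y_g$ is unique, and the filter is $\xi_g=g_\perp+y_g$. For sampled data with $V=\{0\}$, the Toeplitz equation of Ref. [1] becomes a block Toeplitz equation with $\mu$ added to its diagonal.

The sensitivity is governed by the Lorentzian profile of the mode and the associated geometric mean,

$$
K_s(\omega)=\frac{\gamma/\pi}{(\omega-\omega_s)^2+\gamma^2},\qquad G_s(w)=\exp\int K_s\ln w\,d\omega .
$$

Let $B(p)=\prod_j(p-\sigma_j)/(p+\sigma_j^*)$, where $\sigma_j$ runs over the values of $s$ in $V$ and their conjugates, with multiplicity. This is the rational filter of Ref. [17]. An overline denotes an average over the phase of a mode.

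**Theorem 1.**

(a) For every $g$ and $\mu\geq0$, $Q_\mu(g)\ge Q_0(g)\ge Q_{\rm gate}(g)$.

(b) Take $V=\{0\}$ and three detectors with pairwise linearly independent $F_d$ and $G_s(w_d)>0$. Suppose the spectra are not all proportional. Then $Q_0>Q_{\rm gate}$ for $g=\mathrm{Re}(ae^{-st})$, for every $a$ outside a proper real subspace of $\mathbb C^2$.

(c) For $\mu>0$, factor $W(\omega)+\mu I=\Phi(-i\omega)^\dagger\Phi(-i\omega)$, with $\Phi$ and $\Phi^{-1}$ bounded and analytic in $\mathrm{Re}\,p>0$. For $g=\sum_ja_je^{-s_jt}$,

$$
Q_\mu(g)=\sum_{j,k}B(s_j)^*B(s_k)\,\frac{a_j^\dagger\left[\Phi(s_j)^\dagger\Phi(s_k)-\mu I\right]a_k}{s_j^*+s_k}. \tag{3}
$$

For a single channel with weight $w$, a real mode with scalar amplitude $a$, and any $\mu\ge0$,

$$
\overline{Q_\mu}=\frac{|B(s)a|^2}{4\gamma}\left[G_s(w+\mu)-\mu\right]. \tag{4}
$$

Part (b) requires no energy bound. It shows that the standard likelihood loses information in a generic three-detector network.

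Equation (4) shows how large the loss can be. For identically oriented detectors and $V=\{0\}$, separate gates give $\sum_dG_s(w_d)$, while the coherent gate gives $G_s(\sum_dw_d)$. Two detectors that cover complementary bands therefore have zero SNR when gated separately, and positive SNR when gated together.

## Optimal search for a second mode

Fix a mode $g$ and an energy bound $E>0$. We test

$$
H_0:\ x=y\qquad\text{against}\qquad H_1:\ x=g_\perp+y,\qquad y\in Y,\quad\|y\|^2\le E .
$$

The waveform $y$ is otherwise arbitrary and may differ between the hypotheses. Since $\|y\|\le\|x\|$, it is enough to bound the energy of the whole event. Let $\mathcal N$ be the normal distribution function and $z_\alpha=\mathcal N^{-1}(1-\alpha)$.

**Theorem 2.** Consider all tests on the full network data whose false-alarm probability is at most $\alpha$ throughout $H_0$. The largest detection probability that can be guaranteed throughout $H_1$ is $\mathcal N(D-z_\alpha)$, where

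$$
D^2=\sup_{\mu>0}\left[Q_\mu(g)-4E\mu\right]\ \ge\ Q_0(g)\ \ge\ Q_{\rm gate}(g). \tag{5}
$$

If $\|y_g\|^2=4E$ for some $\mu>0$, then $D^2>Q_0(g)$, and the optimal test rejects $H_0$ when

$$
X(\xi_g)>z_\alpha D+2E\mu . \tag{6}
$$

Otherwise $D^2=Q_0(g)$.

The standard gate, with free amplitudes for $V$, has detection probability $\mathcal N(\sqrt{Q_{\rm gate}}-z_\alpha)$. Thus $D$ is directly comparable with the usual ringdown SNR. It already includes the worst possible effect of the merger on both false alarms and missed detections.

The difference matters most when the detector is insensitive in a band $J=[-\omega_c,\omega_c]$. Time-domain analyses create such a band deliberately, by inflating the spectrum at low frequencies [18]. Let

$$
\theta=\int_JK_s\,d\omega=\frac1\pi\left[\arctan\frac{\omega_s+\omega_c}{\gamma}-\arctan\frac{\omega_s-\omega_c}{\gamma}\right]. \tag{7}
$$

Let $b_d>0$ and $b_d/R_d$ be the geometric means of $w_d$ outside and inside $J$, each taken with the weight $K_s$ normalized on that set. Put $R=\min_dR_d$ and

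$$
\rho_*^2=\sum_d b_d\frac{|B(s)\,F_d\cdot a|^2}{4\gamma},\qquad \kappa=1+\frac{4E\Lambda}{\rho_*^2},
$$

where $\Lambda$ is the largest eigenvalue of $\sum_db_dF_dF_d^{\mathsf T}$. Here $\rho_*$ is the SNR that the mode would have with the constant weights $b_d$. Similarly, $\sqrt{E\Lambda}$ is the largest SNR that the energy $E$ could produce with those weights.

**Theorem 3.** For any network, even if all data in $J$ are discarded,

$$
\overline{D^2}\ \ge\ \rho_*^2\,(1-\theta)\left(\frac\theta\kappa\right)^{\theta/(1-\theta)} . \tag{8}
$$

If $V=\{0\}$, or if the $F_d$ are linearly independent, then

$$
\overline{Q_{\rm gate}}\ \le\ \rho_*^2\,R^{-\theta}. \tag{9}
$$

The exponent in Eq. (8) is sharp. For one detector with $w$ constant outside $J$ and zero inside, and $\kappa>1+\eta$ with $\eta=1+\gamma/|s|$,

$$
D^2\le\rho_*^2\,\eta^{1/(1-\theta)}(1-\theta)\left(\frac{\theta}{\kappa-1-\eta}\right)^{\theta/(1-\theta)} . \tag{10}
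$$

The standard SNR therefore tends to zero as the low frequencies are censored more completely, whereas the optimal SNR stays bounded away from zero. The gain in squared SNR is at least

$$
\Gamma=(1-\theta)(\theta/\kappa)^{\theta/(1-\theta)}R^\theta ,
$$

which is unbounded in $R$. For small $\theta$ it depends only weakly on the energy bound.

Table I evaluates $\Gamma$ for the frequencies reported in Ref. [1]. The value $\kappa=10^3$ allows an unmodelled signal with SNR up to about $16\rho_*$.

**Table I.** Guaranteed gain $\Gamma$ for a 15 Hz cutoff, with the illustrative values $R=10^8$ and $\kappa=10^3$. We give the (330) mode the damping time of the (220) mode, and the overtone one third of it. The last two columns are for a remnant three times heavier.

| Mode | $f$ (Hz) | $\tau$ (ms) | $\theta$ | $\Gamma$ | $\theta$, heavier | $\Gamma$, heavier |
|---|---|---|---|---|---|---|
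| (330) | 98 | 26 | 0.0062 | 1.03 | 0.023 | 1.16 |
| (220) | 63 | 26 | 0.015 | 1.10 | 0.086 | 1.85 |
| (221) | 63 | 26/3 | 0.043 | 1.34 | 0.20 | 3.78 |

## A search with no model of the dominant harmonic

The agnostic search of Ref. [1] separates two frequency ranges at 80 Hz and assumes that the lower one holds a single damped sinusoid. The soft gate lets us remove this assumption. We test

$$
H_0:\ x=x_J+u\qquad\text{against}\qquad H_1:\ x=g+x_J+u .
$$

Here $u\in L_-$ satisfies $\|u\|^2\le E$, and $x_J$ is any square-integrable waveform with spectrum in $J$. There is no bound on the amplitude of $x_J$, and it need not be in the linear regime.

**Corollary.** The optimal guaranteed detection probability is $\mathcal N(D-z_\alpha)$, with $D$ computed from Eq. (5) for $V=\{0\}$ and $w_d=0$ on $J$. This $D$ satisfies Eq. (8). In contrast, any test of false-alarm probability $\alpha$ that uses only the data at $t>0$ has detection probability at most $\alpha$, however loud $g$ is.

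For $f=98$ Hz, $\tau=26$ ms and a split at 80 Hz, Eq. (7) gives $\theta=0.093$. The root-mean-square value of $D/\rho_*$ is then at least $0.66$, $0.59$ and $0.52$ for $\kappa=10^2$, $10^3$ and $10^4$. In the flat noise of Eq. (10), no method can exceed these values by more than 4%.

A real dominant harmonic is not exactly of the form $x_J+u$. If it differs from this form by a remainder with SNR at most $\delta$ outside $J$, the significance shifts by at most $\delta$ standard deviations. Subject to that allowance, a rejection establishes emission above the split frequency after the start time. It cannot be explained by overtones, amplitude drift or transients within the lower band.

## Testing the Kerr spectrum

To infer unknown amplitudes, mass, spin and deviations from Kerr, we use the log likelihood

$$
\ell(h)=X(\xi_h)-\tfrac12Q_\mu(h),\qquad\mu>0 . \tag{11}
$$

Templates are taken orthogonal to $V$ and may depend nonlinearly on their parameters. A soft gate lets a little of the merger through. The next result bounds its effect at any SNR.

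**Theorem 4.** Let the true signal be $h_0+y$, with $y\in Y$ and $\|y\|^2\le E$. Put $\varepsilon=\sqrt{\mu E}$.

(a) For any prior $\nu$, let $\mathcal Z=\int e^{\ell(h)}d\nu(h)$. The region

$$
\left\{h:\ \ell(h)>\ln(\alpha\mathcal Z)-\varepsilon^2/2\right\}
$$

contains $h_0$ with probability at least $1-\alpha$.

(b) Add to the data a synthetic signal that is white on $Y$, with variance $1/\mu$ in each orthonormal direction. Then Eq. (11) is the exact log likelihood of the filter outputs when $y=0$. Any outcome of the analysis with probability $P$ when $y=0$ has probability at most $\mathcal N(\mathcal N^{-1}(P)+\varepsilon)$ for every allowed $y$. This also holds when $h_0$ is drawn from a prior and $y$ depends on $h_0$.

Part (a) adapts the mixture argument used in universal inference [19]. Rejecting Kerr when the region contains no Kerr template has false-alarm probability at most $\alpha$. The same is true for rejecting all one-mode templates.

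Part (b) adapts the Gaussian mechanism of Ref. [20]. It covers Bayes factors between composite models, such as those of Ref. [1]: any significance is degraded by at most $\varepsilon$ standard deviations. The Fisher matrix of this likelihood is $Q_\mu(\partial_ih,\partial_jh)$. By Theorem 1(a) it dominates that of the standard gate, so the Fisher error on $\delta f_{330}$ cannot increase.

## Discussion and conclusions

We have improved the test behind the multimode claim of Ref. [1], but not the measurement. We have analysed no data, and we obtain neither a larger Bayes factor nor a narrower observed interval for $\delta f_{330}$.

For the (330) mode of GW190521, the gain guaranteed in Table I is only a few percent. It grows for overtones and for heavier remnants. The search with no model of the dominant harmonic has $D\gtrsim2.4$ for $\rho_*=4$ and $\kappa=10^3$, so GW190521 is probably too quiet for it to be decisive. The bound (8) reaches five standard deviations at $\rho_*\simeq8.5$.

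The energy bound is an added assumption, although Theorem 1(b) does not use it. Exact optimality is proved for a specified second mode. For unknown mode parameters we prove validity and the Fisher ordering. The allowance $\varepsilon$ in Theorem 4 is not included in Table I and can outweigh a small gain.

Our closed forms describe a gate extending to $t=-\infty$, as in the truncated likelihood. Theorems 1(a), 2 and 4 and Eq. (8) also hold for a finite gate, such as the two-second gate of Ref. [1]. The standard SNR for a finite gate can exceed the bound (9). Scans over start time and non-Gaussian noise require separate treatment.

In summary, gating the polarizations with an energy penalty is the optimal way to search for a given ringdown mode behind an unmodelled merger of bounded energy. It is never less sensitive than the standard gate, and it makes a second mode detectable without a model of the first.

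## Supplemental Material

### Filters and the closed form

We use $\tilde x(\omega)=\int xe^{-i\omega t}dt$ and write $p=-i\omega$. Real quadratic forms are extended to Hermitian forms on complex waveforms. Let $\Pi_\pm$ be restriction to $\pm t>0$.

By the Paley–Wiener theorem, transforms of $L_-$ form the Hardy space $H^2$ of $\mathrm{Re}\,p>0$. A bounded analytic function $\Psi(p)$ therefore defines a filter that maps $L_-$ into itself. The waveform $ae^{-st}$ on $t>0$ has transform $a/(s-p)$, and

$$
\frac{\Psi(p)a}{s-p}=\frac{\Psi(s)a}{s-p}+\frac{[\Psi(p)-\Psi(s)]a}{s-p}.
$$

The last term lies in $H^2$. Hence

$$
\Pi_+\Psi\,(ae^{-st})=\Psi(s)\,ae^{-st}. \tag{S1}
$$

We use the following factorization theorem [10]. A measurable Hermitian matrix function with $cI\le M(\omega)\le CI$, $c>0$, can be written as $\Phi^\dagger\Phi$ almost everywhere, with $\Phi$ and $\Phi^{-1}$ bounded and analytic in the half-plane. Applied to $W+\mu I$, it gives the $\Phi$ of Theorem 1, and $\Phi L_-=L_-$. For one channel,

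$$
\Phi(p)=\exp\left[\frac1{2\pi}\int\frac{p\,\ln(w+\mu)}{p^2+\omega^2}\,d\omega\right],\qquad|\Phi(s)|^2=G_s(w+\mu). \tag{S2}
$$

The filter $B$ is unitary, since $|B|=1$ on the imaginary axis. It maps $Y$ onto $L_-$. To see this, write $x=\prod_j(\sigma_j^*-\partial_t)\,z$ with $z$ square integrable, so that $Bx=\prod_j(-\partial_t-\sigma_j)\,z$. This vanishes on $t>0$ exactly when $\Pi_+z\in V$. The operator $\prod_j(\sigma_j^*-\partial_t)$ is bijective on $V$ and has no square-integrable kernel on $t>0$. The condition is therefore equivalent to $\Pi_+x\in V$, that is, to $x\in Y$.

**Proof of Theorem 1(c).** Since $g_\perp$ is orthogonal to $Y$,

$$
Q_\mu(g)=\min_{y\in Y}\|g+y\|^2_{W+\mu I}-\mu\|g_\perp\|^2 .
$$

The norm in the first term is $\|\Phi B(g+y)\|$, and $\Phi By$ ranges over all of $L_-$. Also $\|g_\perp\|=\|\Pi_+Bg\|$. Thus

$$
Q_\mu(g)=\|\Pi_+\Phi Bg\|^2-\mu\|\Pi_+Bg\|^2 . \tag{S3}
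$$

Equation (S1) and $\int_0^\infty e^{-(s_j^*+s_k)t}dt=1/(s_j^*+s_k)$ give Eq. (3).

For one channel, $\Phi$ and $B$ are real filters, and

$$
\|\mathrm{Re}(ce^{-st})\|^2=\frac{|c|^2}{4\gamma}+\mathrm{Re}\,\frac{c^2}{4s}. \tag{S4}
$$

The last term has zero phase average, which proves Eq. (4) for $\mu>0$. As $\mu\downarrow0$, we have $Q_\mu\downarrow Q_0$ by exchanging two infima, and $G_s(w+\mu)\downarrow G_s(w)$ by monotone convergence. This gives the case $\mu=0$. ∎

### Comparison with separate gates

**Proof of Theorem 1(a).** The penalty in Eq. (2) is nonnegative, so $Q_\mu\ge Q_0$. The infimum defining $Q_0$ is that of Eq. (1), restricted to $u_d=F_d\cdot u$ with a common $u\in L_-$. ∎

**Proof of Theorem 1(b).** The difference $Q_0-Q_{\rm gate}$ is a nonnegative quadratic form in $(\mathrm{Re}\,a,\mathrm{Im}\,a)$. It suffices to show that it is not identically zero. Suppose that it is. Its Hermitian extension then vanishes on every $g=ae^{-st}$.

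Let $\Phi_d$ be the outer function (S2) for $w_d$ with $\mu=0$, which exists because $G_s(w_d)>0$. For $u\in L_-$,

$$
\|F_d\cdot(g+u)\|_{w_d}^2=\|\Pi_+\Phi_dF_d\cdot g\|^2+\|\Pi_-\Phi_dF_d\cdot(g+u)\|^2 .
$$

By Beurling's theorem, an outer filter has dense range in $L_-$. So the first terms sum to $Q_{\rm gate}$. Equality with $Q_0$ requires a sequence $u_n$ along which all three second terms tend to zero.

Pass to a subsequence whose transforms converge almost everywhere. By Eq. (S1),

$$
F_d\cdot(\tilde g+\tilde u_n)\ \longrightarrow\ \frac{(F_d\cdot a)\,\varphi_d(\omega)}{s+i\omega},\qquad\varphi_d(\omega)=\frac{\Phi_d(s)}{\Phi_d(-i\omega)} .
$$

There is a relation $\sum_dc_dF_d=0$, unique up to scale, and all $c_d$ are nonzero. It follows that $\sum_dc_d\varphi_d\,F_d\cdot a=0$ almost everywhere.

Taking two independent vectors $a$ gives $\sum_dc_d\varphi_dF_d=0$. Uniqueness of the relation forces $\varphi_1=\varphi_2=\varphi_3$. Since $|\varphi_d|^2=G_s(w_d)/w_d$, the spectra are proportional, a contradiction. ∎

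### The optimal test

For $\mu>0$, the minimizer in Eq. (2) is linear in $g$ and satisfies

$$
\langle\xi_g,y\rangle_W=-\mu\langle y_g,y\rangle\qquad\text{for all }y\in Y. \tag{S5}
$$

**Proof of Theorem 2.** Define

$$
D^2=\min\left\{\|g_\perp+y\|_W^2:\ y\in Y,\ \|y\|^2\le4E\right\}.
$$

The ball is weakly compact and the objective is convex and continuous, so a minimizer $y_*$ exists. Put $\xi=g_\perp+y_*$.

The signal $-y_*/2$ belongs to $H_0$, and $g_\perp+y_*/2$ belongs to $H_1$. Their noise-weighted distance is $D$. By the Neyman–Pearson lemma, no test can guarantee more than $\mathcal N(D-z_\alpha)$.

If $D=0$, a random decision attains this bound. Otherwise, minimality gives $\langle\xi,y'-y_*\rangle_W\ge0$ for all $y'$ in the ball. Taking $y'=\pm2y$ with $\|y\|^2\le E$ yields

$$
|\langle\xi,y\rangle_W|\le-\tfrac12\langle\xi,y_*\rangle_W=:m_0 .
$$

The mean of $X(\xi)$ is thus at most $m_0$ under $H_0$. Under $H_1$ it is at least $\langle\xi,g_\perp\rangle_W-m_0=D^2+m_0$. Its variance is $D^2$. The threshold $z_\alpha D+m_0$ therefore attains the bound.

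It remains to evaluate $D$. Equation (2) gives $D^2\ge Q_\mu-4E\mu$ for every $\mu$, and clearly $D^2\ge Q_0$. Let $A$ be the compression of the filter $W$ to $Y$, and let $\beta$ be the projection of $Wg_\perp$ onto $Y$. Then

$$
y_g=-(A+\mu)^{-1}\beta,\qquad \frac{dQ_\mu}{d\mu}=\|y_g\|^2 .
$$

Since $A\ge0$, the function $\|y_g\|^2$ is continuous in $\mu$ and tends to zero as $\mu\to\infty$. It is strictly decreasing unless $\beta=0$.

Suppose $\|y_g\|^2=4E$ at some $\mu>0$. Then $y_g$ attains the lower bound $Q_\mu-4E\mu$, so we may take $y_*=y_g$. Equation (S5) gives $m_0=2E\mu$, which proves Eq. (6). Moreover,

$$
D^2-Q_0=\int_0^\mu\left(\frac{dQ_{\mu'}}{d\mu'}-4E\right)d\mu'>0 .
$$

If there is no such $\mu$, then $\|y_g\|^2<4E$ for all $\mu>0$. Hence $D^2\le Q_\mu$ for all $\mu>0$, and $D^2=Q_0$. Equation (5) holds in both cases. ∎

### The cost of an insensitive band

**Proof of Theorem 3.** Take $m>0$ and $\mu=m\Lambda$. By the definition of $\Lambda$,

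$$
\mu\|y\|^2\ge\sum_dmb_d\|F_d\cdot y\|^2 .
$$

Insert this in Eq. (2) and minimize separately in each detector, which can only lower the result. With $e_d=|B(s)F_d\cdot a|^2/(4\gamma)$, Eq. (4) gives

$$
\overline{Q_\mu}\ge\sum_de_d\left[G_s(w_d+mb_d)-mb_d\right].
$$

We have $w_d+mb_d\ge w_d$ outside $J$ and $w_d+mb_d\ge mb_d$ inside it. So $G_s(w_d+mb_d)\ge b_dm^\theta$, whatever $w_d$ is on $J$. By Eq. (5),

$$
\overline{D^2}\ge\rho_*^2\,(m^\theta-\kappa m).
$$

The choice $m=(\theta/\kappa)^{1/(1-\theta)}$ proves Eq. (8).

Under either hypothesis stated for Eq. (9), the waveforms $F_d\cdot v$ in Eq. (1) can be chosen independently. Equation (4) at $\mu=0$ then gives

$$
\overline{Q_{\rm gate}}=\sum_de_dG_s(w_d)=\sum_de_db_dR_d^{-\theta}\le\rho_*^2R^{-\theta}.
$$

For Eq. (10), normalize $|F|=1$, let $w=b$ outside $J$, and put $\mu=mb$. Then

$$
G_s(w+\mu)=b(1+m)^{1-\theta}m^\theta\le b(m^\theta+m).
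$$

Equations (S3) and (S4) give $Q_\mu\le\eta\rho_*^2(m^\theta+m)$ at every phase. Hence

$$
D^2\le\rho_*^2\sup_{m>0}\left[\eta m^\theta-(\kappa-1-\eta)m\right],
$$

and this supremum is the one stated. ∎

**Proof of the Corollary.** Filters that vanish on $J$ do not respond to $x_J$. Applying Theorem 2 to the data outside $J$ therefore attains the stated probability, and Theorem 3 gives Eq. (8).

Conversely, take the two least favourable signals in the proof of Theorem 2. Choose $x_J$ in each to cancel its spectrum on $J$. Their distance in the full data is then $D$, so no test does better.

With $J$ removed, $W\le CI$ outside $J$ for some constant $C$, and $W=0$ inside it. Applying Eq. (4) to each polarization gives $Q_0(g)=0$. Every signal in $H_1$ is thus a limit, in the noise-weighted norm, of signals $x_J+u$ with $u\in L_-$ of unrestricted energy.

A test that uses only $t>0$ is unaffected by $u$. It rejects each of these signals with probability at most $\alpha$. Gaussian distributions converge in total variation when their means converge in this norm, so the same bound holds in the limit. ∎

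The statement about the remainder $\delta$ follows from the Cauchy–Schwarz inequality for the normalized filter.

### Calibration of the likelihood

The bilinear form associated with Eq. (2) is

$$
Q_\mu(h,h')=\langle\xi_h,\xi_{h'}\rangle_W+\mu\langle y_h,y_{h'}\rangle .
$$

Write the true signal as $\xi_{h_0}+(y-y_{h_0})$. Equation (S5) gives

$$
\mathbb E\,X(\xi_h)=Q_\mu(h,h_0)-\mu\langle y_h,y\rangle . \tag{S6}
$$

**Proof of Theorem 4(a).** Let $\Delta=h-h_0$. By Eq. (S6), $\ell(h)-\ell(h_0)$ is Gaussian with mean $-\tfrac12Q_\mu(\Delta)-\mu\langle y_\Delta,y\rangle$ and variance $Q_\mu(\Delta)-\mu\|y_\Delta\|^2$. Therefore

$$
\ln\mathbb E\,e^{\ell(h)-\ell(h_0)}=-\tfrac12\mu\|y_\Delta\|^2-\mu\langle y_\Delta,y\rangle\le\tfrac12\mu\|y\|^2\le\tfrac12\varepsilon^2 .
$$

Integrating over $\nu$ gives $\mathbb E[\mathcal Ze^{-\ell(h_0)}]\le e^{\varepsilon^2/2}$. Markov's inequality completes the proof. ∎

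**Proof of Theorem 4(b).** Let $n$ be unit Gaussian white noise on $Y$, independent of the data. By Eq. (S5), adding the signal $-n/\sqrt\mu$ changes the filter output to

$$
X'(h)=X(\xi_h)+\sqrt\mu\,n(y_h).
$$

This process has covariance $Q_\mu(h,h')$ and mean (S6). When $y=0$, its log likelihood is $X'(h)-\tfrac12Q_\mu(h)$.

The law of $X'$ for general $y$ is obtained from its law for $y=0$ by shifting $n$ by $-\sqrt\mu\,y$. This shift has norm at most $\varepsilon$. The Neyman–Pearson lemma bounds the shifted probability by

$$
T(P)=\mathcal N\!\left(\mathcal N^{-1}(P)+\varepsilon\right).
$$

The derivative $T'(P)=\exp[-\varepsilon\,\mathcal N^{-1}(P)-\varepsilon^2/2]$ is decreasing, so $T$ is concave. Jensen's inequality extends the bound to any distribution of $h_0$. ∎

The proofs of Theorems 1(a), 2 and 4 use only that $Y$ is a closed subspace, so they apply to a finite gate. Shortening the gate shrinks $Y$ and cannot decrease $D$, which preserves Eq. (8).
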